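# A PTAS for Stochastic Minimum-Norm Load Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stochastic Minimum-Norm Load Balancing (SMNLB), $n$ jobs with independent random sizes must be assigned to $m$ identical machines before any size is revealed. The cost of an assignment is the expected norm of its vector of machine loads, for a given monotone symmetric norm.

The problem was introduced by Ibrahimpur and Swamy [FOCS 2020] and extends the expected makespan problem of Kleinberg, Rabani and Tardos [STOC 1997]. For general norms and distributions, the published approximation ratios grow with $m$. Published approximation schemes require special distributions, such as Poisson.

We give a deterministic polynomial-time approximation scheme for all monotone symmetric norms and all explicitly given distributions. The algorithm first computes, without looking at the norm, a polynomial-size list that contains a $(1+\epsilon)$-approximate assignment for every norm. It builds on the mixed-integer assignment scheme that Bandyapadhyay et al. designed for fair minimum-load clustering.

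**Keywords:** stochastic load balancing, symmetric norms, approximation scheme, mixed-integer programming

## 1 Introduction

*Load balancing* asks for a distribution of jobs over machines that keeps the machine loads small. The quality of a load vector is usually measured by a norm. Common choices are the maximum (the makespan), an $\ell_p$ norm, and the sum of the $k$ largest loads. All of these are monotone and symmetric. In many applications the assignment must be fixed when only the distributions of the job sizes are known. One then minimizes the expected norm of the load vector. We call this problem, with independent jobs and identical machines, Stochastic Minimum-Norm Load Balancing (SMNLB).

With deterministic sizes, every monotone symmetric norm admits a polynomial-time approximation scheme (PTAS) [2, 11, 15]. Random sizes have proved much harder. Even evaluating the expected makespan of a given assignment is #P-hard [10]. Kleinberg, Rabani and Tardos [19] gave a constant-factor approximation for the expected makespan. Constant factors are also known for $\ell_p$ norms [26] and for the sum of the $k$ largest loads [14].

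Ibrahimpur and Swamy [14] initiated the study of arbitrary monotone symmetric norms in this model. They obtained a constant factor for Bernoulli jobs and the factor $O(\log m/\log\log m)$ in general. They later improved the latter to $O(\log\log m)$ on identical machines [16]; see also [13]. To our knowledge, every published ratio for general norms and distributions grows with $m$. On the other side, the known hardness results only exclude a *fully* polynomial scheme. We close this gap.

### 1.1 Our Results and Techniques

**Theorem 1 (Informal).** *SMNLB has a deterministic PTAS for arbitrary explicitly given distributions and any monotone symmetric norm given by a value oracle. Moreover, for fixed $\epsilon>0$ one can compute in polynomial time a list of assignments with the following property. For every assignment, some member of the list costs at most $1+\epsilon$ times as much, under all monotone symmetric norms at once.*

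The formal statements are Theorems 21 and 23. Unless $\mathsf P=\mathsf{NP}$, there is no fully polynomial scheme [8], and there is no PTAS on unrelated machines [23]. Both facts hold already for the deterministic makespan. The exponent in our running time depends on $\epsilon$, and we make no attempt to optimize it.

Our starting point is the assignment scheme of Bandyapadhyay, Fomin, Golovach, Purohit and Simonov [3] for fair minimum-load clustering. For each center, they fix the number of *costly* points in every distance class and treat the *cheap* points fractionally. They solve a mixed-integer linear program (MILP) in which only a few counts are integral. They then round the solution without changing any of these counts. Their scheme handles a bounded number of centers, each with one additive load. Three further steps are needed for SMNLB.

First, we show that the expected norm is controlled up to a factor $1+\epsilon$ by two kinds of data. One is a rough description of each machine's load distribution. The other is the total expected overload $\sum_i\mathbb E(L_i-t)^+$, where $L_i$ is the load of machine $i$, at $O_\epsilon(\log m)$ thresholds $t$. Overloads of this kind serve as a constant-factor proxy in [14].

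Second, we certify the overloads of one machine by additive statistics of its jobs. Events of probability $1/m$ matter, so Poisson approximation with constant additive error, as used by Li and Yuan [24], is too coarse. We prove a version with relative error and combine it with effective sizes [19]. We also show that, at additive precision $2^{-\ell}$, only $O_\epsilon(\log^2\ell)$ thresholds of a machine need individual attention. At every other threshold, the overload is essentially either the whole load or the sum of the overloads of the single jobs.

Third, there are still too many machine descriptions to give each an integer variable. We therefore describe every machine at two precisions and require integrality only for the coarse descriptions. Rounding takes the fine description away from so few machines that the coarse one suffices for them.

### 1.2 Related Work

Goel and Indyk [9] gave a PTAS for the expected makespan of exponential jobs and a 2-approximation for Poisson jobs. De, Khanna, Li and Nikpey [6] obtained an efficient PTAS for Poisson jobs. Ibrahimpur and Swamy [15] gave a PTAS for Poisson jobs under any monotone symmetric norm. Gupta, Kumar, Nagarajan and Shen [10] extended the constant factor for the makespan to unrelated machines, and the results of [14, 26] hold in that setting too. Recent work treats other stochastic models, such as machine reservations [1] and adaptive minimization of completion times [12].

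Chakrabarty and Swamy [5] developed deterministic minimum-norm optimization, and we borrow their enumeration of monotone sequences of estimates. MILPs with few integer variables, followed by flow rounding, also appear in scheduling, for example in the work of Jansen and Maack [17]. Our rounding of cheap jobs follows Beck and Fiala [4].

**Organization.** Section 2 fixes notation. Section 3 solves a budgeted assignment problem that does not involve the norm. Section 4 derives the approximation scheme from it.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $y^+=\max(y,0)$. The jobs form the set $J=[n]$. Their sizes $X_j\ge0$ are independent, and each is given by a finite list of rational values and probabilities. Adding jobs of size zero, we assume $m\le n$. The input length is $|I|$. For any family $(a_j)$ of numbers or random variables, $a(S)=\sum_{j\in S}a_j$.

A norm $f$ on $\mathbb R^m$ is *monotone* if $0\le x\le y$ implies $f(x)\le f(y)$. It is *symmetric* if it is invariant under permutations of the coordinates. All norms below have both properties and are scaled so that $f(1,0,\dots,0)=1$. Thus $\|x\|_\infty\le f(x)\le\|x\|_1$ for $x\geq 0$.

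**Definition 2.** An *assignment* is a partition $\mathbb S=(S_1,\dots,S_m)$ of $J$, where parts may be empty. Its cost is $\mathrm{cost}_f(\mathbb S)=\mathbb E f(X(S_1),\dots,X(S_m))$. In SMNLB we are given the jobs, $m$, and a value oracle for $f$, and we seek an assignment of minimum cost.

Throughout, $1/\epsilon$ is an integer and at least $20$. The notation $O(\cdot)$ hides absolute constants, and $O_\epsilon(\cdot)$ hides computable functions of $\epsilon$. For $S\subseteq J$ and $t\ge0$, put $\mathrm{av}(S)=\mathbb EX(S)$ and
$$\phi_S(t)=\mathbb E(X(S)-t)^+,\qquad \mu_S(t)=\sum_{j\in S}\mathbb E(X_j-t)^+,\qquad w_S(t)=\sum_{j\in S}\mathbb E\min(X_j,t).$$
We call $\phi_S(t)$ the *overload* of $S$ at $t$. Note that $\sum_i\mu_{S_i}(t)=\mu_J(t)$ for every assignment.

**Observation 3.** *For $S\subseteq J$ and $t>0$:*

*(a) $\mathrm{av}(S)-t\le\phi_S(t)\le \mathrm{av}(S)=\mu_S(t)+w_S(t)$;*

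*(b) $\mu_S(t)\le\phi_S(t)\le\mu_S(t)+\mathrm{av}(S)^2/(2t)$.*

*Proof.* Part (a) is immediate. The first inequality of (b) holds because $y\mapsto(y-t)^+$ is superadditive on $[0,\infty)$. For the second, let $u_j=\min(X_j/t,1)$. Bonferroni's inequality gives
$$\min(X(S)/t,1)\ge1-\prod_{j\in S}(1-u_j)\ge u(S)-\sum_{j<j'}u_ju_{j'}.$$
By independence, $\mathbb E\min(X(S),t)\ge w_S(t)-\mathrm{av}(S)^2/(2t)$. Subtract both sides from $\mathrm{av}(S)$. ∎

For $x\in\mathbb R^m_{\ge0}$ let $H_x(t)=\sum_i(x_i-t)^+$. For a random vector $U$ let $\Phi_U(t)=\mathbb EH_U(t)$.

**Observation 4.** *Let $x,y\ge0$, $\alpha\ge1$ and $\beta\ge0$. If $H_x(t)\le\alpha H_y(t)+\beta$ for all $t\ge0$, then $f(x)\le\alpha f(y)+\beta$.*

*Proof.* The sum of the $k$ largest entries of $x$ equals $\min_{t\ge0}(kt+H_x(t))$. So $x$ is weakly majorized by the vector obtained from $\alpha y$ by adding $\beta$ to its largest entry. Hence $x$ is coordinatewise at most a convex combination of permutations of that vector [25]. ∎

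## 3 Budgeted Assignment Problem for SMNLB

For a job $j$, let $\lambda^0_j=\mathbb EX_j$ and $\lambda_j^r=-\frac1r\ln\mathbb Ee^{-rX_j}$ for $r\in[1/\epsilon]$. Then $0\le\lambda^r_j\le\mathbb EX_j$ by Jensen's inequality, and $\mathbb Ee^{-rX(S)}=e^{-r\lambda^r(S)}$. A *shape* is a vector $g=(g^0,\dots,g^{1/\epsilon})$ of multiples of $\epsilon$ in $[0,1]$. A *scale* is a power of $1+\epsilon$ in $[\epsilon/m,\,2m/\epsilon]$.

In the *budgeted assignment problem*, the input also contains a shape $g_i$ for each machine $i$ and a rational budget $B_t\geq 0$ for each scale $t$. An assignment is *feasible* if for all $i$, $r$ and $t$,
$$\mathrm{av}(S_i)\le1,\qquad|\lambda^r(S_i)-g_i^r|\le\epsilon,\qquad\sum_i\phi_{S_i}(t)\le B_t .$$

**Theorem 5.** *In time $O_\epsilon(1)\cdot|I|^{O(1)}$ one can either correctly report that there is no feasible assignment, or find an assignment $(S'_1,\dots,S'_m)$ such that for all $i$, $r$ and all scales $t$,*
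$$|\lambda^r(S'_i)-g^r_i|\le3\epsilon,\qquad\sum_i\phi_{S'_i}((1+10\epsilon)t)\le(1+O(\epsilon))B_t+O(\epsilon).$$

The rest of this section proves the theorem. We use the following constants, which depend only on $\epsilon$:
$$M=\frac1\epsilon,\qquad T=3M^3,\qquad\delta=\frac{\epsilon^3}{4T},\qquad K=\frac T\delta .$$
Let $\mathcal V$ be the set of multiples of $\epsilon/K$ in $(\delta,M]$, and put
$$\zeta=\frac{\epsilon}{K|\mathcal V|},\qquad\xi=\frac{\epsilon^2}{8K^2},\qquad R=\frac{10K}{\zeta\xi},\qquad h=2R|\mathcal V|,\qquad\sigma=\frac1{50h}.$$
Any $K$ numbers larger than $\delta$ sum to more than $T$.

**Sketches and certificates.** Fix an integer $\ell$, the *level*, which is at least a sufficiently large constant $\ell_0(\epsilon)$. Put $\gamma=2^{-\ell}$ and $\gamma_0=\gamma^3$. Let $\mathcal B$ consist of the $O_\epsilon(\ell)$ numbers $\gamma_0((1+\sigma)^k-1)$, for $k=0,1,\dots$, that are at most $1/\gamma$. Let $\langle y\rangle$ denote $y$ rounded down to $\mathcal B$.

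A *statistic* is a vector $a\in\mathbb R^J_{\ge0}$. An *entry* is a pair $(a,b)$ with $b\in\mathcal B$, and a *sketch* is a set of entries. Put $b^\pm=b\pm10\sigma(b+\gamma_0)$.

- A set $S'$ *fits* a sketch if $b^-\le a(S')\le b^+$ for all its entries.
- A sketch is a *sketch of $S$* if $a(S)\le1/\gamma$ and $b=\langle a(S)\rangle$ for all its entries.

In all our uses $a(S)=O_\epsilon(1)$, so the condition $a(S)\le1/\gamma$ will hold automatically. In a sketch of $S$ we have $0\le a(S)-b\le\sigma(b+\gamma_0)$, and therefore
$$|b^\pm-a(S)|\le11\sigma\,(a(S)+\gamma_0).\tag{1}$$

A *certificate for the scale $t$* is a sketch together with a rational number $\psi$, such that every set $S'$ that fits the sketch satisfies
$$(1-\epsilon)\,\phi_{S'}((1+10\epsilon)t)\le\mu_{S'}(t)+\psi.\tag{2}$$
It is *tight for $S$* if its sketch is a sketch of $S$ and
$$\mu_S(t)+\psi\le(1+c_0\epsilon)\,\phi_S(t)+c_0\gamma ,\tag{3}$$
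where $c_0$ is a sufficiently large absolute constant.

**A single scale.** We first bound tail probabilities. For random variables with values in $[0,\infty]$, write $U\le_{st}V$ if $\Pr[U>x]\le\Pr[V>x]$ for all $x$. Write $U\preceq_aV$ if
$$\Pr[U>x]\le e^a\Pr[V>x-a]+O_\epsilon(\gamma_0)\quad\text{for all real }x\le T .$$
This relation is preserved when an independent nonnegative variable is added to both sides. Up to $O_\epsilon(1)$ such relations can be chained, and their subscripts add.

The first lemma says that for small summands the Chernoff bound is sharp up to a shift. The proof is Cramér's change of measure.

**Lemma 6.** *Let $Z$ be a finite sum of independent variables with values in $[0,\delta]$. Put $\beta_\theta=\frac1\theta\ln\mathbb Ee^{\theta Z}$ for $\theta>0$, and $\beta_0=0$. For every $u\in[0,T]$ there is an integer $0\le\theta\le\Theta:=3\ell/\epsilon$ with $\beta_\theta\le2T$ and*
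$$e^{\theta(\beta_\theta-u-3\epsilon)}\le e^\epsilon\Pr[Z>u]+\gamma_0 .$$

*Proof.* Let $\Lambda(\theta)=\ln\mathbb Ee^{\theta Z}$. Under the tilted measure with density $e^{\theta Z-\Lambda(\theta)}$, the summands remain independent. Under this measure $Z$ has mean $\Lambda'(\theta)$ and variance $\Lambda''(\theta)\le\delta\Lambda'(\theta)$. By convexity, $\beta_\theta\le\Lambda'(\theta)$.

If $\Lambda'(\Theta)<u+\epsilon$, take $\theta=\Theta$. The left side is then at most $e^{-2\epsilon\Theta}\le\gamma_0$. Otherwise let $\theta\ge0$ be the least integer with $\Lambda'(\theta)\ge u+\epsilon$.

If $\theta=0$, the left side is $1$. Chebyshev's inequality gives
$$\Pr[Z\le u]\le\frac{\delta\,\mathbb EZ}{(\mathbb EZ-u)^2}\le\frac{\delta(u+\epsilon)}{\epsilon^2}\le\frac\epsilon2,$$
and the claim follows.

If $\theta\ge1$, then $\Lambda'(\theta)\le e^\delta\Lambda'(\theta-1)\le u+2\epsilon$. By Chebyshev's inequality, the event $u<Z<u+3\epsilon$ has tilted probability at least $1-2T\delta/\epsilon^2=1-\epsilon/2$. Undoing the tilt gives $\Pr[Z>u]\ge(1-\epsilon/2)e^{\Lambda(\theta)-\theta(u+3\epsilon)}$. ∎

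Next, consider independent variables $Y_j$ with values in $[0,\delta]\cup\mathcal V$, and let $p_{jv}=\Pr[Y_j=v]$ for $v\in\mathcal V$. A *cutoff vector* $\pi$ gives each $v\in\mathcal V$ a power of two $\pi_v\in[\gamma_0,2K/R]$. Job $j$ is *heavy* if $p_{jv}>\pi_v$ for some $v$, and *light* otherwise. A light job satisfies
$$\Pr[Y_j>\delta]\le\rho:=2K|\mathcal V|/R\le\epsilon/(4K).$$
For light $j$, let $Z_j$ have the law of $Y_j$ conditioned on $Y_j\le\delta$. For $W\in\mathbb R^{\mathcal V}_{\ge0}$, let $\mathrm{CP}(W)=\sum_vvN_v$, where $N_v$ is Poisson with mean $W_v$. We view it as a sum of *jumps*, $N_v$ of which have size $v$. All these variables are taken to be independent.

The following lemma separates the small and the large values of the light jobs, with only a relative error.

**Lemma 7.** *Suppose $\mathbb EY(S)\le2M$. There is a cutoff vector for which $S$ splits into a set $S_1$ of at most $h$ heavy jobs and a set $S_0$ of light jobs, such that*
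$$Y(S_1)+Z(S_0)+\mathrm{CP}(W)\preceq_{2\epsilon}Y(S),\qquad\text{where }W_v=\sum_{j\in S_0}p_{jv}.$$

*Proof.* Let $\pi_v$ be the least power of two in $[\gamma_0,1]$ such that at most $2R$ jobs of $S$ have $p_{jv}>\pi_v$. Then $|S_1|\le h$. If $\pi_v>\gamma_0$, more than $2R$ jobs of $S$ have $p_{jv}>\pi_v/2$. In that case $R\pi_v\delta\le\mathbb EY(S)\le2T$. So $\pi_v\le2K/R$ always holds.

Call $v$ *spread* if $\pi_v\le\xi W_v$. We show that the heavy jobs absorb the other values, and that the light jobs account for the spread values.

*Step 1: if $v$ is not spread, then $L+vN_v\preceq_{\epsilon/|\mathcal V|}L$, where $L=Y(S_1)$.*

Here $W_v<\pi_v/\xi$. If $\pi_v=\gamma_0$, then $\Pr[N_v\ne0]\le\gamma_0/\xi$ and we are done. Otherwise, fewer than $2/\xi\le R$ jobs of $S_0$ have $p_{jv}>\pi_v/2$. So there is a set $F\subseteq S_1$ of $R$ jobs with $p_{jv}>\pi_v/2$.

Fix $x\le T$. Let $\mathcal E$ be the event $x-v<L\le T$. For $j\in F$, let $\mathcal E_j$ be the event $x-v-\zeta<L-Y_j\le T$, which is independent of $Y_j$.

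On $\mathcal E$, at most $T/\zeta\le R/2$ jobs of $F$ exceed $\zeta$, so at least $R/2$ of the events $\mathcal E_j$ occur. Each event $\mathcal E_j\cap\{Y_j=v\}$ implies $x-\zeta<L\le2T$, so at most $2K$ of these events occur together. Therefore
$$\frac{\pi_v}2\cdot\frac R2\,\Pr[\mathcal E]\le\sum_{j\in F}\Pr[\mathcal E_j,\ Y_j=v]\le2K\Pr[L>x-\zeta].$$
This gives $W_v\Pr[\mathcal E]\le\frac{8K}{\xi R}\Pr[L>x-\zeta]$. Since $W_v\le\frac{2K}{\xi R}$, we also have $W_v\Pr[L>T]\le\frac{2K}{\xi R}\Pr[L>x-\zeta]$. Adding the two bounds,
$$W_v\Pr[L>x-v]\le\zeta\Pr[L>x-\zeta]\quad\text{for all }x\le T.\tag{4}$$
Now use $\Pr[N_v\ge k]\le W_v^k$ and $Kv>T$, and apply (4) $k$ times to the $k$-th term:
$$\Pr[L+vN_v>x]\le\sum_{k=0}^KW_v^k\Pr[L>x-kv]\le\sum_{k=0}^K\zeta^k\Pr[L>x-k\zeta]\le\frac{\Pr[L>x-K\zeta]}{1-\zeta}.$$
As $K\zeta=\epsilon/|\mathcal V|$, Step 1 follows.

*Step 2: $Z(S_0)+\sum_{v\text{ spread}}vN_v\preceq_\epsilon Y(S_0)$.*

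Generate the jumps by independent Poisson processes on $[0,1]$. For each $j\in S_0$ and each spread $v$, jumps with *label* $j$ and size $v$ arrive at rate $p_{jv}$. Let $Y'_j$ be the size of the first jump labelled $j$, or $Z_j$ if there is no such jump. The $Y'_j$ are independent, and $\Pr[Y'_j=v]\le p_{jv}$ for all $v\in\mathcal V$. Conditioned on being at most $\delta$, both $Y_j'$ and $Y_j$ have the law of $Z_j$. Hence $Y'_j\le_{st}Y_j$.

Fix $x\le T$. Condition on all $Z_j$ and on the sequence of jump sizes, and suppose that their total exceeds $x$. The labels are then independent. Each equals any given job with probability at most $\xi$, because the sizes are spread.

Select the first $K$ jumps, or all jumps if there are fewer. Let $A\subseteq S_0$ be a minimal set such that $Z(A)$ plus the selected jumps exceeds $x$. Then $Z(A)\le2T$, and $A$ is empty if $K$ jumps were selected.

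Two selected jumps share a label with probability at most $K^2\xi$. The sum of $Z_j$ over the jobs $j\in A$ that label a selected jump has expectation at most $2TK\xi$. So with probability at least $1-K^2\xi-2TK\xi/\epsilon\ge1-\epsilon/2$, the selected labels are distinct and this sum is at most $\epsilon$. In that case $Y'(S_0)>x-\epsilon$. This proves Step 2.

The lemma follows by applying Step 1 to each value that is not spread, and then Step 2. ∎

We can now bound the tail of a load using a sketch of constant size.

**Lemma 8.** *Let $Y_j\in[0,M]$, $j\in J$, be independent and explicitly given. One can list $\ell^{O_\epsilon(1)}$ pairs $(\Sigma,Q)$, where $\Sigma$ is a sketch with $O_\epsilon(1)$ entries and $Q$ is a random variable, such that:*

*(i) if $S'$ fits $\Sigma$, then $Y(S')\le_{st}Q$;*

*(ii) if $\mathbb EY(S)\le M$, then for some pair, $\Sigma$ is a sketch of $S$ and $Q\preceq_{10\epsilon}Y(S)$.*

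*Each $Q$ takes $O_\epsilon(1)$ values in $[0,T]$, and their probabilities can be computed efficiently to any precision.*

*Proof.* Round every value above $\delta$ up to $\mathcal V$. This at most doubles each variable. A sum with fewer than $K$ such values grows by at most $\epsilon$, and any other sum already exceeds $T$. So it suffices to prove the lemma for the rounded variables, with $2M$ and $9\epsilon$ in (ii).

The *rounded law* of job $j$ is the law of the following variable $\bar Y_j$, supported on the multiples of $\epsilon/h$ in $[0,M]$. For each such multiple $y<M$, let $\Pr[\bar Y_j>y]$ be $\max(\Pr[Y_j>y],\gamma_0)$ rounded up to a power of $1+\epsilon/h$. Then $Y_j\le_{st}\bar Y_j\preceq_{\epsilon/h}Y_j$. There are $\ell^{O_\epsilon(1)}$ possible rounded laws.

We list one pair for each cutoff vector and each way of making the following choices. Its variable is the independent sum $Q=Q_1+Q_2+Q_3$.

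1. *Heavy jobs.* Choose a multiset of $z\le h$ rounded laws. For each law $c$ in it, with multiplicity $z_c$, add the entry $(a,\langle z_c\rangle)$, where $a$ is the indicator of the heavy jobs with rounded law $c$. Add also $(a,\langle z\rangle)$, where $a$ is the indicator of all heavy jobs. Let $Q_1$ be an independent sum of variables with the chosen laws.

2. *Small values of light jobs.* For each $u\in\{0,\epsilon,\dots,T\}$, choose an integer $0\le\theta_u\le\Theta$ and $b_u\in\mathcal B$. Add the entry $(a,b_u)$, where $a_j=\theta_u^{-1}\ln\mathbb Ee^{\theta_uZ_j}$ for light $j$. Here $a_j=0$ if $j$ is heavy or $\theta_u=0$. Define $Q_2$, which may be infinite, by
$$\Pr[Q_2>x]=\min\Big(\{1\}\cup\big\{e^{\theta_u(b_u^+-u-4\epsilon)}:u+4\epsilon\le x\big\}\Big).$$

3. *Large values of light jobs.* For each $v\in\mathcal V$, choose $b'_v\in\mathcal B$. Add the entry $(a,b'_v)$, where $a_j=p_{jv}$ for light $j$ and $a_j=0$ otherwise. Let $Q_3=\mathrm{CP}(\bar W)$ with $\bar W_v=(b'_v)^+/(1-\rho)$.

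To prove (i), let $S'$ fit $\Sigma$. In item 1, each interval $[b^-,b^+]$ contains the intended integer and has length less than $1$. So the heavy jobs of $S'$ have exactly the chosen rounded laws, and their sum is dominated by $Q_1$.

For a light job $j$, let $p=\Pr[Y_j>\delta]\le\rho$ and $C_j=\mathrm{CP}((p_{jv}/(1-\rho))_v)$. Then $C_j$ has a jump with probability $1-e^{-p/(1-\rho)}\ge p$. Its first jump has the law of $Y_j$ conditioned on $Y_j>\delta$. Hence $Y_j\le_{st}Z_j+C_j$. Over the light jobs of $S'$, the sum of the $Z_j$ is dominated by $Q_2$, by the Chernoff bound. The sum of the $C_j$ is dominated by $Q_3$.

To prove (ii), take the cutoff vector from Lemma 7. Take the $\theta_u$ from Lemma 6 applied to $Z(S_0)$. Make the remaining choices according to $S$, so that $\Sigma$ is a sketch of $S$. Then $Q_1\preceq_\epsilon Y(S_1)$.

By (1), $b_u^+\le\beta_{\theta_u}+\epsilon$. So for $u+4\epsilon\le x<u+5\epsilon$, Lemma 6 gives $\Pr[Q_2>x]\le e^\epsilon\Pr[Z(S_0)>u]+\gamma_0$. Thus $Q_2\preceq_{5\epsilon}Z(S_0)$.

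Again by (1), $\bar W_v\le(1+\epsilon/K)W_v+\gamma_0$. The terms $\gamma_0$ produce a jump with probability $O_\epsilon(\gamma_0)$. If $\mathrm{CP}((1+\epsilon/K)W)$ exceeds $x\le T$, then at most $K$ of its jumps already do so. Keeping each jump with probability $1/(1+\epsilon/K)$ yields $\mathrm{CP}(W)$, and keeps all of these jumps with probability at least $e^{-\epsilon}$. Thus $Q_3\preceq_\epsilon\mathrm{CP}(W)$.

Together with Lemma 7, these relations give $Q\preceq_{9\epsilon}Y(S)$. ∎

**Lemma 9.** *For each scale $t\in[\gamma,1/\gamma]$ one can list $\ell^{O_\epsilon(1)}$ certificates, each with $O_\epsilon(1)$ entries, such that for every $S$ with $\mathrm{av}(S)\le t/\epsilon$ one of them is tight.*

*Proof.* Measure sizes in units of $t$, so that $t=1$. An additive error $O_\epsilon(\gamma_0)$ in these units is at most $\gamma$ in the original ones. As in [19], split off the very large values. Put
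$$Y_j=X_j\mathbf 1[X_j\le M],\qquad a_j=\mathbb E(Y_j-1)^+,\qquad a'_j=\mathbb E\big[(X_j-1)\mathbf 1[X_j>M]\big].$$
Then $\mu_S(1)=a(S)+a'(S)$.

Take a pair $(\Sigma,Q)$ from Lemma 8. Extend $\Sigma$ in all possible ways by an entry $((\mathbb EY_j)_j,\tilde b)$ with $\tilde b\le M$ and an entry $(a,b)$. Let $\omega$ be a rational upper bound, with error at most $\gamma_0$, on
$$(1+2\epsilon)\int_{1+10\epsilon}^T\Pr[Q>x]\,dx .$$
Set $\psi=\omega-b^-$.

Let $S'$ fit the extended sketch, and let $L=Y(S')$. Then $\mathbb EL\le2M$, so $\mathbb EL^2\le(\mathbb EL)^2+M\,\mathbb EL\le6M^2$. Reveal the summands of $L$ until their sum first exceeds $2$. At that moment the sum is at most $2+M$, and the unrevealed part is independent of the past and dominated by $L$. Hence
$$\mathbb E(L-T)^+\le\Pr[L>2]\cdot\mathbb E(L-(T-2-M))^+\le\frac{\Pr[L>2]\cdot\mathbb EL^2}{4(T-2-M)}\le\epsilon\Pr[L>2].$$
Also $\Pr[L>2]\le2\int_{3/2}^2\Pr[L>x]\,dx$. As $L\le_{st}Q$, it follows that $\mathbb E(L-1-10\epsilon)^+\le\omega$. Since $(1-\epsilon)y\le y-1$ for $y>M$,
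$$(1-\epsilon)\phi_{S'}(1+10\epsilon)\le\omega+a'(S')=\omega+\mu_{S'}(1)-a(S')\le\mu_{S'}(1)+\psi .$$
This is (2).

Now let $\mathrm{av}(S)\le M$. Take the pair given by Lemma 8(ii) and extend it to a sketch of $S$. Then $\omega\le(1+O(\epsilon))\,\mathbb E(Y(S)-1)^++O_\epsilon(\gamma_0)$. Superadditivity gives $\mathbb E(Y(S)-1)^++a'(S)\le\phi_S(1)$. By (1), $a(S)-b^-\le\epsilon\phi_S(1)+\gamma_0$. Therefore
$$\mu_S(1)+\psi=\omega+a'(S)+(a(S)-b^-)\le(1+O(\epsilon))\phi_S(1)+O_\epsilon(\gamma_0),$$
which is (3). ∎

**All scales.** Applying Lemma 9 at every scale would need about $\ell$ entries, which is too many. The next lemma shows that almost all scales can share their entries. We write $\mathbf 1_S$ for the indicator vector of $S$.

**Lemma 10.** *One can list $\exp(O_\epsilon(\log^3\ell))$ sketches, called* complete, *each with at most $d=O_\epsilon(\log^2\ell)$ entries. Each has a designated entry $(\lambda^r,b_r)$ with $b_r\le1$ for every $r$. Each also comes with an affine function $\psi_t$ on $\mathbb R^J$ for every scale $t$. They have the following properties.*

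*(i) If $S'$ fits the sketch, then (2) holds at every scale $t$ with $\psi=\psi_t(\mathbf 1_{S'})$.*

*(ii) If $\mathrm{av}(S)\le1$, there is a complete sketch of $S$ for which (3) holds at every scale $t$ with $\psi=\psi_t(\mathbf 1_S)$.*

*(iii) For $t\ge\gamma$, the function $\psi_t$ is constant. For $t<\gamma$, it is $\psi_t(x)=\sum_jx_j\,\mathbb E\min(X_j,t)$.*

*Proof.* For $t<\gamma$, both (2) and (3) follow from Observation 3(a). For $t>1/\gamma$, set $\psi_t=2\gamma$. The entry for $\lambda^0$ forces $\mathrm{av}(S')\le2$, so both follow from Observation 3(b).

In the rest of the proof, $s$ and $t$ range over the $O_\epsilon(\ell)$ scales in $[\gamma,1/\gamma]$. Besides the certificates of Lemma 9, we use two more kinds for $t$.

A *low certificate* has a single entry $(a,b)$, where $a_j=\mathbb E\min(X_j,s)$ for some $s\ge t$. Its value is $\psi=b^+$. It satisfies (2) because $\phi_{S'}(t)\le\mu_{S'}(t)+w_{S'}(s)$.

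A *high certificate* has an entry $(\lambda^0,b_0)$ with $b_0^+\le\epsilon t/4$, and an entry $(a,b)$, where $a_j=\mathbb E(X_j-s)^+$ for some $s\le t/\ell^2$. Its value is $\psi=(b^+)^2/t+\gamma$. To verify (2), put $s'=t/\ell^2$ and $Z=\sum_{j\in S'}\min(X_j,s')$. Observation 3(b), applied to the variables $(X_j-s')^+$, gives
$$\phi_{S'}((1+\epsilon)t)\le\mu_{S'}(t)+\frac{\mu_{S'}(s')^2}{2t}+\mathbb E(Z-\epsilon t)^+ .$$
Here $\mu_{S'}(s')\le\mu_{S'}(s)\le b^+$. Using $y^+\le s'e^{y/s'}$, the last term satisfies
$$\mathbb E(Z-\epsilon t)^+\le s'e^{(2\,\mathrm{av}(S')-\epsilon t)/s'}\le2^\ell e^{-\epsilon\ell^2/2}\le\gamma .$$

These certificates and the statistics $\lambda^r$ involve $\ell^{O_\epsilon(1)}$ entries in total. Call a set of at most $d$ of these entries *complete* if it has the required entries for the $\lambda^r$ and contains the sketch of some certificate for each $t$. Let $\psi_t$ be the least value of such a certificate. The bound on the number of sketches, (i) and (iii) are now clear.

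For (ii), we choose a tight certificate for each $t$, using few distinct entries overall. There are three cases.

*Case 1: $t\le\epsilon\,\mathrm{av}(S)$.* Group these scales by the value of $\lfloor w_S(t)/(\epsilon\,\mathrm{av}(S))\rfloor$. Use the low certificate in which $s$ is the largest scale in the group of $t$. By (1),
$$\mu_S(t)+\psi\le(1+2\epsilon)\,\mathrm{av}(S)+\gamma .$$
Since $\phi_S(t)\ge(1-\epsilon)\,\mathrm{av}(S)$, the certificate is tight. This case uses at most $1/\epsilon+1$ entries.

For the other cases, define the *rank* of $t$ as the largest $k\in\{0,\dots,\lceil\log_2\ell\rceil\}$ with $\mu_S(t)\le2^{1-2^k}\mathrm{av}(S)$. Let $s$ be the smallest scale with the same rank $k$ as $t$. Then $\mu_S(s)^2\le2^{2-2^{k+1}}\mathrm{av}(S)^2$. Moreover, either $\mu_S(t)>2^{1-2^{k+1}}\mathrm{av}(S)$ or $2^k\ge\ell$. In both situations,
$$\mu_S(s)^2\le2\,\mathrm{av}(S)\,(\mu_S(t)+\gamma).\tag{5}$$

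*Case 2: $t\ge8\,\mathrm{av}(S)/\epsilon$ and $t\ge\ell^2s$.* Use the high certificate with this $s$. By (1), $b_0^+\le\epsilon t/4$ and $b^+\le2\mu_S(s)+\gamma_0$. By (5),
$$\psi\le8\mu_S(s)^2/t+2\gamma\le2\epsilon\,\mu_S(t)+3\gamma .$$
Since $\mu_S(t)\le\phi_S(t)$, the certificate is tight. This case uses $O(\log\ell)$ entries.

*Case 3: all other scales.* These satisfy $\mathrm{av}(S)\le t/\epsilon$, so Lemma 9 applies. Only $O_\epsilon(1)$ of them have $t<8\,\mathrm{av}(S)/\epsilon$. For each of the $O(\log\ell)$ ranks, only $O_\epsilon(\log\ell)$ scales have $s\le t<\ell^2s$. So this case uses $O_\epsilon(\log^2\ell)$ entries. ∎

**Costly and cheap jobs.** We now refine sketches in the manner of [3]. Fix a complete sketch. Form a nonnegative rational matrix $A$ with one column per job and one row per entry $(a,b)$. Its coefficient for job $j$ is $a_j/(b+\gamma_0)$, computed with error at most $\sigma/n$. Let $\hat b$ be the vector of the numbers $b/(b+\gamma_0)$.

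A job is *costly* if its column sums to more than $\sigma$, and *cheap* otherwise. Obtain $\hat A$ from $A$ by rounding the costly columns down to multiples of $\sigma^2/(2d)$. Costly jobs with the same rounded column form a *class*.

A *pattern* $p$ is a complete sketch together with a multiset of at most $2d/\sigma$ possible rounded columns with coordinates in $[0,2]$. The *count* of a class is the multiplicity of its column, which may be zero. Let $P_p$ be the polytope of all $x\in[0,1]^J$ such that

- the sum of $x$ over each class equals the count of that class, and
- $\|\hat Ax-\hat b\|_\infty\le3\sigma$.

We write $\psi_{p,t}$ for the functions of the sketch of $p$. We write $\ell_p$ for its level, and $\gamma_p=2^{-\ell_p}$.

**Observation 11.** *There are at most $N(\ell)=\exp(O_\epsilon(\log^5\ell))$ patterns of level $\ell$. Every complete sketch of $S$ extends to a pattern $p$ with $\mathbf 1_S\in P_p$. If $S'$ has the class counts of $p$ and $\|\hat A\mathbf 1_{S'}-\hat b\|_\infty\le7\sigma$, then $S'$ fits the sketch of $p$.*

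*Proof.* There are $\exp(O_\epsilon(d^2\log d))$ multisets for each sketch. For a sketch of $S$ we have $\|A\mathbf 1_S-\hat b\|_\infty\le2\sigma$. So all coordinates of $A\mathbf 1_S$ are at most $2$, and $S$ has at most $2d/\sigma$ costly jobs. For any set with at most that many costly jobs, replacing $A$ by $\hat A$ changes each row sum by at most $\sigma$. This gives the second claim. In the third claim, the total error is at most $7\sigma+\sigma+\sigma\le10\sigma$. ∎

**The MILP.** Let $G=O_\epsilon(1)$ be the number of shapes, and let $m_g$ be the number of machines with shape $g$. Choose the least level $\ell_1\ge\ell_0$, and then the least level $\ell_2\ge\ell_0$, such that
$$m\,\ell_12^{-\ell_1}\le\epsilon,\qquad G\,N(\ell_1)N(\ell_2)\,\ell_22^{-\ell_2}\le\epsilon .$$
Then $\ell_1=O(\log m)+O_\epsilon(1)$ and $\ell_2=O_\epsilon(\log^5\ell_1)$. Patterns of level $\ell_1$ are *fine*, and patterns of level $\ell_2$ are *coarse*. A pattern is *compatible* with a shape $g$ if its designated entries satisfy $|b_r-g^r|\le2\epsilon$ for all $r$.

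Let $\kappa=(g,p,q)$ range over the triples of a shape, a compatible fine pattern and a compatible coarse pattern. The variable $y_\kappa\ge0$ counts the machines described by $\kappa$. The vector $x_\kappa\in\mathbb R^J$ records their jobs. The variable $z_{\kappa t}\in\mathbb R$ accounts for their overload at $t$ beyond that of the single jobs. Only the variables $u_{g,q}$ are integral.

$$\sum_\kappa x_{\kappa j}=1\qquad\forall j\in J\tag{6}$$
$$\sum_{p,q}y_{(g,p,q)}=m_g\qquad\forall g\tag{7}$$
$$\sum_py_{(g,p,q)}=u_{g,q}\in\mathbb Z\qquad\forall g,q\tag{8}$$
$$x_\kappa\in y_\kappa\cdot(P_p\cap P_q)\qquad\forall\kappa=(g,p,q)\tag{9}$$
$$z_{\kappa t}\ge y_\kappa\big(\psi_{p',t}(x_\kappa/y_\kappa)-c_0\gamma_{p'}\big)\qquad\forall\kappa=(g,p,q),\ \forall p'\in\{p,q\},\ \forall t\tag{10}$$
$$\mu_J(t)+\sum_\kappa z_{\kappa t}\le(1+c_0\epsilon)B_t\qquad\forall t\tag{11}$$

Constraints (9) and (10) stand for the linear constraints obtained by multiplying all constant terms by $y_\kappa$. In particular, $y_\kappa=0$ forces $x_\kappa=0$ and $z_{\kappa t}\ge0$.

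**Observation 12.** *If there is a feasible assignment, then the MILP has a solution.*

*Proof.* Give each set $S_i$ the fine and coarse patterns provided by Lemma 10(ii) and Observation 11. They are compatible with $g_i$. Let $y_\kappa$, $x_\kappa$ and $z_{\kappa t}$ be the sums of $1$, $\mathbf 1_{S_i}$ and $(1+c_0\epsilon)\phi_{S_i}(t)-\mu_{S_i}(t)$ over the machines with triple $\kappa$. Then (10) follows from (3), and the other constraints are immediate. ∎

**Proposition 13** ([7, 18, 22])**.** *An MILP with $D$ integer variables and encoding length $L$ can be solved in time $D^{O(D)}L^{O(1)}$.*

Here $N(\ell_1)N(\ell_2)=O_\epsilon(m)$, so the MILP can be built in time $O_\epsilon(1)|I|^{O(1)}$. The number of integer variables is
$$D\le G\,N(\ell_2)=\exp\big(O_\epsilon((\log\log\ell_1)^5)\big).$$
For fixed $\epsilon$ this gives $D\log D=o(\ell_1)$, and hence $D^{O(D)}=O_\epsilon(m)$. If the MILP has no solution, we report that there is no feasible assignment. Otherwise we round a solution, first the machines and then the jobs.

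**Lemma 14.** *From a solution of the MILP one can compute, for each machine $i$, a pattern $p_i$ compatible with $g_i$ and a vector $x^i\in P_{p_i}$. They satisfy $\sum_ix^i=\mathbf 1_J$, $\sum_i\ell_{p_i}\gamma_{p_i}\le2\epsilon$, and*
$$\mu_J(t)+\sum_i\big(\psi_{p_i,t}(x^i)-c_0\gamma_{p_i}\big)\le(1+c_0\epsilon)B_t\quad\text{for all scales }t.\tag{12}$$

*Proof.* For each $\kappa=(g,p,q)$ with $y_\kappa>0$, give $\lfloor y_\kappa\rfloor$ machines of shape $g$ the fine pattern $p$ and the vector $x_\kappa/y_\kappa$.

For fixed $(g,q)$, the fractional parts of the numbers $y_{(g,p,q)}$ sum to an integer, by (8). This integer is at most $N(\ell_1)$. Give that many machines of shape $g$ the coarse pattern $q$. Their vector is the average of the corresponding vectors $x_\kappa/y_\kappa$, weighted by the fractional parts. It lies in $P_q$ by convexity.

By (7), each machine is used exactly once. By (6), the vectors sum to $\mathbf 1_J$. The functions $\psi_{q,t}$ are affine, so (10) and (11) give (12). At most $m$ machines are fine and at most $GN(\ell_1)N(\ell_2)$ are coarse. The choice of the two levels therefore gives $\sum_i\ell_{p_i}\gamma_{p_i}\le2\epsilon$. ∎

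**Lemma 15.** *One can compute in polynomial time an assignment $(S'_1,\dots,S'_m)$ such that each $S'_i$ fits the sketch of $p_i$, and for all scales $t$,*
$$\psi_{p_i,t}(\mathbf 1_{S'_i})\le\psi_{p_i,t}(x^i)+(\ell_{p_i}-c_0)\gamma_{p_i}.$$

*Proof.* The *hard constraints* on the variables $x^i_j\in[0,1]$ say that each job is assigned once and that each machine has its class counts.

Each machine $i$ also has *soft rows*, which are linear forms in the variables of its cheap jobs. Write $\gamma=\gamma_{p_i}$. The soft rows are the rows of its matrix $\hat A$, restricted to cheap jobs, and one row with coefficients $\frac{\sigma\epsilon}{2\gamma}\,\mathbb E\min(X_j,t)$ for each scale $t<\gamma$. These scales sum to at most $2\gamma/\epsilon$. So the coefficients of any one variable in all soft rows sum to at most $2\sigma$.

Call a variable *floating* if it lies in $(0,1)$. The other variables are fixed for good. Call a soft row *active* if its coefficients on floating variables sum to more than $4\sigma$.

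We count as in [4]. Each floating variable gives half a token to its job. A costly one also gives half a token to its class constraint. A cheap one also gives $a/(4\sigma)$ tokens to each soft row in which it has coefficient $a$. No variable gives more than one token. A hard constraint with a floating variable has at least two of them, so it receives at least one token. An active row receives more than one token.

Thus, while some row is active, the floating variables outnumber the active rows and the hard constraints that involve them, taken together. Move to a vertex of the polytope that keeps the hard constraints, the fixed variables and the values of the active rows. At least one more variable becomes integral.

When no row is active, only the hard constraints remain. They form a flow problem with integer data, so we can make all variables integral while keeping them.

A soft row changes only after it becomes inactive, and hence by at most $4\sigma$. By Observation 11, $S'_i$ fits the sketch of $p_i$. For $t\ge\gamma$, the function $\psi_{p_i,t}$ is constant. For $t<\gamma$, its cheap part changes by at most $8\gamma/\epsilon$, and its costly part is at most $(2d/\sigma)\gamma$. Finally, $8/\epsilon+2d/\sigma\le\ell-c_0$ for every level $\ell\ge\ell_0$. ∎

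*Proof of Theorem 5.* Return the assignment of Lemma 15. Each $S'_i$ fits the sketch of a pattern compatible with $g_i$, so $|\lambda^r(S_i')-g_i^r|\le3\epsilon$. Sum (2) over the machines, and apply Lemma 15 and then Lemma 14:
$$(1-\epsilon)\sum_i\phi_{S'_i}((1+10\epsilon)t)\le\mu_J(t)+\sum_i\psi_{p_i,t}(\mathbf 1_{S'_i})\le(1+c_0\epsilon)B_t+2\epsilon .$$
This is the required bound. ∎

## 4 Approximation Scheme for SMNLB

We first show that shapes and total overloads control every expected norm. We then enumerate shapes and budgets to obtain a list of assignments. Finally, we select a good member of the list.

All random vectors in this section are nonnegative, finitely supported and of dimension $m$. As before, $M=1/\epsilon$. We write $\hat U$ for the vector with coordinates $\min(U_i,M)$. For nonnegative numbers, $A\lesssim B$ means $A\le(1+O(\epsilon))B+O(\epsilon)$.

**Lemma 16.** *Every random vector $V$ satisfies $\mathbb Ef(V)\le\mathbb Ef(\hat V)+\Phi_V(M)$. If its coordinates are independent and $\mathbb E\|V\|_\infty\le1$, then also*
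$$\mathbb Ef(\hat V)+\Phi_V(M)\le\frac{1+\epsilon}{1-\epsilon}\,\mathbb Ef(V).$$

*Proof.* The first claim is the triangle inequality. For the second, let $\mathcal E_i$ be the event $V_i>M$, and let $\mathcal E=\bigcup_i\mathcal E_i$. By Markov's inequality, $\Pr[\mathcal E]\le\epsilon$. So, given $V_i$, the probability that no other coordinate exceeds $M$ is at least $1-\epsilon$. Hence
$$(1-\epsilon)\sum_i\Pr[\mathcal E_i]\le\epsilon,\qquad(1-\epsilon)\sum_i\mathbb E[V_i\mathbf 1_{\mathcal E_i}]\le\mathbb E[f(V)\mathbf 1_{\mathcal E}].$$
Let $V^{-i}$ be $V$ with coordinate $i$ set to zero. Outside $\mathcal E$ we have $f(\hat V)+H_V(M)=f(V)$. On $\mathcal E$, the triangle inequality gives
$$f(\hat V)+H_V(M)\le\sum_i\mathbf 1_{\mathcal E_i}\big(f(V^{-i})+V_i\big).$$
Take expectations, using that $f(V^{-i})$ is independent of $\mathcal E_i$ and at most $f(V)$. ∎

The next lemma shows that $H_U$ stays close to its mean wherever the mean is large. We state it for 4-wise independence so that it can also be used for derandomization.

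**Lemma 17.** *Let $U$ have 4-wise independent coordinates in $[0,a]$, and let $b\ge a>0$. There is a random variable $D_U\ge0$ with $\mathbb ED_U\le8a^2/(\epsilon^4b)$ such that*
$$|H_U(t)-\Phi_U(t)|\le3\epsilon\,\Phi_U(t)+D_U\quad\text{for all }t\ge0\text{ with }\Phi_U(t)\ge b .$$

*Proof.* We drop the subscript $U$, and we may assume $\Phi(0)\ge b$. By continuity, choose $s_0>\dots>s_r=0$ with $\Phi(s_k)=b(1+\epsilon)^k$ for $k<r$ and $\Phi(0)\le b(1+\epsilon)^r$. Let
$$D_k=\big(|H(s_k)-\Phi(s_k)|-\epsilon\Phi(s_k)\big)^+,\qquad D=\sum_kD_k .$$
Both $H$ and $\Phi$ are nonincreasing. Comparing $t$ with its two neighbours among the $s_k$ gives the stated inequality.

At each $s_k$ we have $\mathbb E(H-\Phi)^4\le a^3\Phi+3a^2\Phi^2\le4a^2\Phi^2$ and $D_k\le(H-\Phi)^4/(\epsilon\Phi)^3$. So $\mathbb ED_k\le4a^2/(\epsilon^3\Phi(s_k))$. It remains to note that $\sum_k1/\Phi(s_k)\le2/(\epsilon b)$. ∎

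For $U$ with values in $[0,M]^m$, let $t_0$ be the least $t\ge0$ with $\Phi_U(t)\le\epsilon^{-7}$. A *peak* of $U$ is a coordinate whose value exceeds $t_0+\epsilon^3$. The expected number of peaks is at most $\Phi_U(t_0)/\epsilon^3\le\epsilon^{-10}$. Apart from $\Phi_U$, only the values of the peaks affect the expected norm.

**Lemma 18.** *Let $U$ and $V$ take values in $[0,M]^m$, each with 4-wise independent coordinates, and suppose $\Phi_U=\Phi_V$. Suppose they can be coupled so that their multisets of peak values have a symmetric difference of expected size at most $\epsilon^2$. Then $\mathbb Ef(U)\lesssim\mathbb Ef(V)$.*

*Proof.* Put $\alpha=(1+3\epsilon)/(1-3\epsilon)$. By Observation 4, it suffices to bound $H_U(t)-\alpha H_V(t)$, for all $t$ at once, by a nonnegative random variable of mean $O(\epsilon)$.

For $t<t_0$, apply Lemma 17 with $a=M$ and $b=\epsilon^{-7}$. It gives $H_U(t)\le\alpha H_V(t)+\alpha D_V+D_U$, where $D_U$ and $D_V$ have mean at most $8\epsilon$.

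For $t\ge t_0$, let $U^\circ_i=\min((U_i-t_0)^+,\epsilon^3)$, and define $V^\circ$ in the same way. Then
$$H_U(t)=H_{U^\circ}(t-t_0)+H_U(\max(t,t_0+\epsilon^3)),$$
and likewise for $V$. In particular, $\Phi_{U^\circ}=\Phi_{V^\circ}$.

The second terms for $U$ and $V$ differ by at most $M$ times the size of the symmetric difference. This bound has mean at most $\epsilon$.

For the first terms, let $s\ge0$ be least with $\Phi_{U^\circ}(s)\le\epsilon$. If $t-t_0<s$, apply Lemma 17 as above, now with $a=\epsilon^3$ and $b=\epsilon$. Otherwise $H_{U^\circ}(t-t_0)\le H_{U^\circ}(s)$, which has mean at most $\epsilon$. ∎

Let $U$ have independent coordinates, and let $F\subseteq[m]$. We obtain $U^F$ by replacing the coordinates outside $F$ with independent samples from the average of their laws.

**Lemma 19.** *Let $U$ have independent coordinates in $[0,M]$. There is a set $F_U$ of at most $\epsilon^{-23}$ coordinates such that $\mathbb Ef(U)\lesssim\mathbb Ef(U^F)\lesssim\mathbb Ef(U)$ for every $F\supseteq F_U$.*

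*Proof.* Let $p_i$ be the probability that coordinate $i$ is a peak, and let $F_U=\{i:p_i>\epsilon^{13}\}$. Clearly $\Phi_{U^F}=\Phi_U$.

We use the Poisson coupling behind Le Cam's inequality [21]. A Bernoulli and a Poisson variable of mean $p$ can be coupled with expected absolute difference $2(e^{-p}-1+p)\le p^2$. So the peak values of $U$ outside $F$ can be coupled with a Poisson process of the same intensity, with expected symmetric difference at most $\sum_{i\notin F}p_i^2\le\epsilon^3$.

The same holds for $U^F$, and the intensity is the same. Combine the two couplings, and let the vectors agree on $F$. Lemma 18 then applies in both directions. ∎

**Theorem 20.** *For every $\epsilon$ there are computable $k\in\mathbb N$ and $\eta>0$ with the following property. Let $U$ and $V$ each have independent coordinates, with $\mathbb E\|V\|_\infty\le1$. Suppose that*

*(a) $|\mathbb Ee^{-rU_i}-\mathbb Ee^{-rV_i}|\le\eta$ for all $i\in[m]$ and $r\in[k]$, and*

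*(b) $\Phi_U(t)\le\Phi_V(t)+\epsilon$ for all $t\ge0$.*

*Then $\mathbb Ef(U)\lesssim\mathbb Ef(V)$ for every monotone symmetric norm $f$.*

*Proof.* For $0\le t\le M$, the function $z\mapsto\min(-\ln z,t)$ is $e^M$-Lipschitz on $[0,1]$. Its Bernstein polynomial of degree $k$ approximates it within $e^M/(2\sqrt k)$. The absolute values of the coefficients of this polynomial sum to at most $3^kM$. Substituting $z=e^{-U_i}$ and $z=e^{-V_i}$, we get from (a) that
$$|\mathbb E\min(U_i,t)-\mathbb E\min(V_i,t)|\le e^M/\sqrt k+3^kM\eta .$$
Choose $k$ and then $\eta$ so that this is at most $\epsilon^{24}/2$. Since $(\hat U_i-t)^+=\min(U_i,M)-\min(U_i,t)$ for $t\le M$, we obtain
$$|\mathbb E(\hat U_i-t)^+-\mathbb E(\hat V_i-t)^+|\le\epsilon^{24}\quad\text{for all }i\text{ and }t\ge0.\tag{13}$$

Put $\beta=\Phi_V(M)-\Phi_U(M)+\epsilon$. By (b), $\beta\ge0$ and $\Phi_{\hat U}\le\Phi_{\hat V}+\beta$. Let $F=F_{\hat U}\cup F_{\hat V}$, so that $|F|\epsilon^{24}\le2\epsilon$. Together with (13), this gives
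$$\mathbb E(\hat U^F_i-t)^+\le\mathbb E(\hat V^F_i-t)^++\beta_i\quad\text{for all }t\ge0 .$$
Here $\beta_i=\epsilon^{24}$ for $i\in F$, and $\beta_i=(\beta+2\epsilon)/(m-|F|)$ otherwise.

As a function of one coordinate $y\ge0$, the norm is convex, nondecreasing and 1-Lipschitz. So it equals a constant plus $\int(y-t)^+d\nu(t)$ for a measure $\nu$ on $[0,\infty)$ of mass at most $1$. Replacing $\hat U_i^F$ by $\hat V_i^F$ therefore lowers the expected norm by at most $\beta_i$. Doing this for one coordinate at a time yields
$$\mathbb Ef(\hat U^F)\le\mathbb Ef(\hat V^F)+\beta+4\epsilon .$$
By Lemmas 16 and 19,
$$\mathbb Ef(U)\le\mathbb Ef(\hat U)+\Phi_U(M)\lesssim\mathbb Ef(\hat V)+\beta+\Phi_U(M)=\mathbb Ef(\hat V)+\Phi_V(M)+\epsilon\lesssim\mathbb Ef(V).$$
This proves the theorem. ∎

We now combine this comparison with the assignment algorithm. We may assume $\tau_0=\max_j\mathbb EX_j>0$. The expected makespan of every assignment lies in $[\tau_0,n\tau_0]$. Call the numbers $2^a\tau_0$ with $a=0,\dots,\lceil\log_2n\rceil$ *units*. For every assignment there is a unit $\tau$ such that its expected makespan lies in $[\tau/2,\tau]$. We say that such a unit *suits* the assignment.

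**Theorem 21.** *Given the jobs, $m$ and $\epsilon$, one can compute deterministically in time $|I|^{O_\epsilon(1)}$ a list of assignments with the following property. For every assignment $\mathbb S^*$, the list contains an assignment $\mathbb S$ such that*
$$\mathrm{cost}_f(\mathbb S)\le(1+\epsilon)\,\mathrm{cost}_f(\mathbb S^*)\quad\text{for all monotone symmetric norms }f.$$

*Proof.* Take $k$ and $\eta$ from Theorem 20. We use Section 3 with an accuracy $\epsilon'\le1/k$ that is sufficiently small in terms of $\epsilon$, $k$ and $\eta$. Shapes and scales refer to $\epsilon'$.

For each unit $\tau$, divide all sizes by $\tau$ and enumerate

- all multisets of $m$ shapes, and
- all nonincreasing budget sequences $(B_t)$ whose values are at most $2m$ and have the form $\epsilon'(1+\epsilon')^a$ for an integer $a\ge0$.

There are $(m+1)^{O_\epsilon(1)}$ multisets. There are $O_\epsilon(\log 2m)$ scales and budget values, so the number of monotone sequences is $2^{O_\epsilon(\log2m)}$. For each choice, run the algorithm of Theorem 5 and add its assignment, if any, to the list.

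Now fix $\mathbb S^*$ and a unit that suits it. Let $V$ be its load vector after scaling. Then $\mathbb E\|V\|_\infty\le1$, and $\mathbb Ef(V)\ge1/2$ for all $f$.

Consider the choice in which the shapes are the vectors $(\lambda^r(S_i^*))_r$ rounded down, and each $B_t$ is $\Phi_V(t)$ rounded up. After renaming the machines, $\mathbb S^*$ is feasible for this choice. So Theorem 5 returns an assignment $\mathbb S$. Let $L$ be its load vector. Put $U=L/\alpha$, where $\alpha=1+c\epsilon'$ for a sufficiently large absolute constant $c$. We check the hypotheses of Theorem 20.

For (a), note that $|\lambda^r(S_i)-\lambda^r(S_i^*)|\le4\epsilon'$ and that $0\le e^{-y/\alpha}-e^{-y}\le\alpha-1$ for $y\ge0$. So the difference in (a) is at most $(4k+c)\epsilon'\le\eta$.

For (b), there are three ranges of $t$.

- If $t<\epsilon'/m$, then $\Phi_U(t)\le\mathrm{av}(J)\le\Phi_V(t)+\epsilon'$ by Observation 3(a).
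- If $t>m/\epsilon'$, we use $\mathrm{av}(S_i)\le2$. Observation 3(b) gives $\Phi_U(t)\le\mu_J(t)+2m/t\le\Phi_V(t)+2\epsilon'$.
- Otherwise there is a scale $t'\in[t,(1+\epsilon')t]$. Since $B_{t'}\le(1+\epsilon')\Phi_V(t)+\epsilon'$, we get
$$\alpha\,\Phi_U(t)=\Phi_L(\alpha t)\le\Phi_L((1+10\epsilon')t')\le(1+O(\epsilon'))B_{t'}+O(\epsilon')\le\alpha\,\Phi_V(t)+O(\epsilon').$$

Thus $\mathbb Ef(L)=\alpha\,\mathbb Ef(U)\lesssim\mathbb Ef(V)$ for all $f$. As $\mathbb Ef(V)\ge1/2$, the ratio of the two costs is $1+O(\epsilon)$. Dividing $\epsilon$ by a constant finishes the proof. ∎

It remains to compare the members of the list under the given norm.

**Lemma 22.** *Given an assignment $\mathbb S$ and a value oracle for $f$, one can compute deterministically in time $|I|^{O_\epsilon(1)}$ a number between $\mathrm{cost}_f(\mathbb S)$ and $(1+O(\epsilon))\,\mathrm{cost}_f(\mathbb S)$.*

*Proof.* For each unit we compute an upper bound on the cost, and we return the least of these bounds. Scale the sizes so that the unit is $1$.

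Round all job values down to multiples of $\epsilon/n$, and let $V$ be the resulting load vector. Then $\mathbb Ef(V)\le\mathrm{cost}_f(\mathbb S)\le\mathbb Ef(V)+\epsilon$. Each $\hat V_i$ takes at most $n/\epsilon^2+1$ values, and its law can be computed by convolution. From these laws we obtain $\Phi_V(M)=\sum_i\mathbb E(V_i-\hat V_i)$ and the threshold that defines the peaks of $\hat V$.

Put $k'=4\epsilon^{-22}$. Consider the following $n^{O_\epsilon(1)}$ events for $\hat V$:

1. at most four specified coordinates take specified values;
2. the peaks are exactly a specified set of at most $k'$ coordinates, and they take specified values.

Each event is a product of conditions on single coordinates. Following Koller and Megiddo [20], we construct a vector $\tilde V$ with support of size $n^{O_\epsilon(1)}$ that gives all these events the same probabilities as $\hat V$.

To do so, add the coordinates one at a time. Maintain the total mass and the probabilities of the events, restricted to the coordinates added so far. Taking the product with the law of the next coordinate preserves these linear equations. Passing to a basic nonnegative solution then reduces the size of the support to at most the number of equations.

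By the events of the first kind, $\tilde V$ is 4-wise independent and $\Phi_{\tilde V}=\Phi_{\hat V}$. By those of the second kind, the two vectors can be coupled so that their peaks agree unless both have more than $k'$ peaks. For either vector, the number $N$ of peaks satisfies
$$\mathbb E[N\mathbf 1_{N>k'}]\le\mathbb EN^2/k'\le2\epsilon^{-20}/k'=\epsilon^2/2 .$$
So Lemma 18 gives $\mathbb Ef(\hat V)\lesssim\mathbb Ef(\tilde V)\lesssim\mathbb Ef(\hat V)$.

We compute $\mathbb Ef(\tilde V)$ with one oracle call per point of the support. By Lemma 16, for a sufficiently large absolute constant $c$, the number
$$(1+c\epsilon)\,\mathbb Ef(\tilde V)+\Phi_V(M)+c\epsilon$$
is an upper bound on the cost. If the unit suits $\mathbb S$, then $\mathbb E\|V\|_\infty\le1$ and the cost is at least $1/2$. In that case the second part of Lemma 16 shows that the bound is at most $1+O(\epsilon)$ times the cost. ∎

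**Theorem 23.** *For every $\epsilon>0$ there is a deterministic $(1+\epsilon)$-approximation algorithm for Stochastic Minimum-Norm Load Balancing on identical machines that uses $|I|^{O_\epsilon(1)}$ time and oracle calls.*

*Proof.* Compute the list of Theorem 21. Estimate the cost of each member by Lemma 22, and return a member with the least estimate. Applying Theorem 21 to an optimal assignment shows that this estimate is at most $1+O(\epsilon)$ times the optimum. The cost of the returned assignment is at most its estimate. Dividing $\epsilon$ by a constant gives the theorem. ∎
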